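\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\df}{def}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}

\title{A Tutte--Berge formula for even delta-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kazda, Kolmogorov, and Rol\'inek extended Edmonds' matching algorithm to graphs whose vertices carry arbitrary even delta-matroids, and asked for a corresponding extension of the Tutte--Berge formula. We prove such a formula. Apart from a count of odd sets, each of its terms involves only one of the delta-matroids, so it also gives an intersection theorem for any two even delta-matroids. The proof reduces the parity problem for a direct sum to parity questions about the separate summands. It follows that delta-matroid parity and matroid matching can be solved in polynomial time when the summands are represented over different fields. We show that the formula extends to exactly those delta-matroids that are projections of even ones, and that any formula of this kind for all delta-matroids needs certificates of exponential length.
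\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a finite set and let $\cF$ be a nonempty family of subsets of $E$, called \emph{feasible sets}. Following Bouchet~\cite{Bouchet}, we call $D=(E,\cF)$ a \emph{delta-matroid} when it has this exchange property:
\begin{quote}
(SE) \ if $X,Y\in\cF$ and $y\in X\sd Y$, then $X\sd\{y,z\}\in\cF$ for some $z\in X\sd Y$, where $z=y$ is allowed.
\end{quote}
It is \emph{even} if the sizes of its feasible sets all have the same parity, in which case $z\ne y$. The bases of a matroid form an even delta-matroid, which we identify with the matroid. For $T\subseteq E$, the \emph{twist} $D*T$ is the delta-matroid with feasible sets $F\sd T$, for $F\in\cF$. The largest feasible sets of $D$ are the bases of a matroid $D_{\max}$, and the smallest are the bases of a matroid $D_{\min}$. These two matroids control all of the feasible sets, in the following sense (see~\cite{BD} and~\cite[Lemma~1.2]{BCN}).

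\begin{lemma}\label{lem:contain}
Every feasible set of a delta-matroid $D$ is independent in $D_{\max}$ and spans $D_{\min}$.
\end{lemma}

In the \emph{parity problem}, $E$ is partitioned into pairs, and we seek a feasible set that splits as few pairs as possible. Even for matroids, this can take exponentially many calls to an independence oracle~\cite{JK,Lovasz}. There are two main positive results.

The first concerns matrices. Lov\'asz~\cite{Lovasz} gave a min-max formula and a polynomial-time algorithm for linear matroids, and Geelen, Iwata, and Murota~\cite{GIM} did the same for linear delta-matroids. These results, like the faster algorithms in~\cite{KW}, need the whole instance to be represented over one field. Parts of the theory were carried to more abstract settings in~\cite{BJ,LovaszJump}.

The second concerns direct sums. Place a delta-matroid $D_i$ on the set $E_i$ of half-edges at each vertex $i$ of a graph, and pair the two halves of each edge. This is the Boolean edge constraint satisfaction problem studied by Feder~\cite{Feder}, and it is the maximum matching problem when the feasible sets are the singletons. Kazda, Kolmogorov, and Rol\'inek~\cite{KKR} solved it in polynomial time for arbitrary even delta-matroids given by lists of feasible sets. They left open the problem of extending the Tutte--Berge formula~\cite{Berge,Tutte} to this setting~\cite[Section~1]{KKR}. They also pointed out that their algorithm does not subsume that of~\cite{GIM}, since a matrix can encode exponentially many feasible sets.

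We solve their problem. For a family $\cK$ of disjoint sets, let $\odd_\cK(X)$ be the number of members of $\cK$ that meet $X$ in an odd number of elements, and let
\[\rho_\cK(D)=\max\{\odd_\cK(F)\,:\,F\text{ is feasible in }D\}.\]
We show that the least number of split pairs is the largest value of
\begin{equation}\label{eq:value}
\odd_\cK(T)-\sum_i\rho_\cK\bigl(D_i*(T\cap E_i)\bigr),
\end{equation}
where $T$ is a set of half-edges and the members of $\cK$ are unions of pairs. The first term plays the part of the number of odd components, and the sum plays the part of the number of deleted vertices.

In Section~\ref{sec:formula}, we state the formula in full (Theorem~\ref{thm:main}) and deduce an intersection theorem and the classical formula from it. The proof is in Section~\ref{sec:proof}. In Section~\ref{sec:alg}, we turn the proof into an algorithm that consults the summands one at a time. This gives a common generalization of the tractability results of~\cite{GIM} and~\cite{KKR} for even delta-matroids, and it removes the need for a common field. In Section~\ref{sec:limits}, we determine how far evenness can be relaxed.

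We borrow one device from the work of Bonin, Chun, and Noble~\cite{BCN} on Higgs lifts. They use Lemma~\ref{lem:contain} to view a delta-matroid inside the structure determined by its extreme matroids. We apply that lemma to a twist, chosen so that optimality becomes the statement that one set spans another in the maximal matroid. They find excluded minors by passing to the interval between two offending feasible sets that are as close as possible. That interval resembles the one we use in place of a blossom. Our merging step is an analogue of the shrinking steps in~\cite{Edmonds,KKR}, and relaxing a group of pairs to one parity condition is familiar from the linear case~\cite{Lovasz,OV}.

Our matroid terminology is that of~\cite{Oxley}. We often write $y$ for $\{y\}$.

\section{Background}

\subsection{Fundamental circuits}
For a feasible set $X$ and an element $y$ of an even delta-matroid, let
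\[C(X,y)=\{y\}\cup\{z\,:\,X\sd\{y,z\}\text{ is feasible}\}.\]
Two sets \emph{agree on} $C$ if they have the same intersection with $C$.

\begin{lemma}\label{lem:circuit}
Let $C=C(X,y)$ be as above.
\begin{enumerate}
\item No feasible set agrees with $X\sd y$ on $C$.
\item If $z\in C-y$ and $R\cap C=\emptyset$, then $X\sd R$ is feasible if and only if $X\sd\{y,z\}\sd R$ is feasible.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F$ is feasible and $y\in X\sd F$, then (SE) gives an element of $C-y$ in $X\sd F$. This proves (1). For (2), suppose that $X\sd R$ is feasible, and apply (SE) to the triple $(X\sd R,X\sd\{y,z\},y)$. The resulting element is in $R\cup z$, and by (1) it is not in $R$. For the converse, apply (SE) to $(X\sd\{y,z\}\sd R,X,z)$ in the same way.
\end{proof}

\subsection{Parity images and projections}
Let $\cA$ be a partition of the ground set of $D$, and let $\pi(X)$ be the set of parts that meet $X$ oddly. The \emph{parity image} of $D$ under $\cA$ has ground set $\cA$, and its feasible sets are the sets $\pi(F)$ with $F$ feasible in $D$. The next lemma is a case of the composition theorem of Bouchet and Cunningham~\cite{BC}.

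\begin{lemma}\label{lem:image}
Each parity image of an even delta-matroid is an even delta-matroid.
\end{lemma}

\begin{proof}
Evenness holds since $|\pi(F)|\equiv|F|\pmod 2$. Let $X$ and $Y$ be feasible, and take $A\in\pi(X)\sd\pi(Y)$. Consider the pairs $(W,A')$ with $W$ feasible and $\pi(W)=\pi(X)\sd\{A\}\sd\{A'\}$. One such pair is $(X,A)$; choose one with $|W\sd Y|$ least. If $A'$ contained some $y\in W\sd Y$, then (SE) applied to $(W,Y,y)$ would give a closer pair. Thus $A'\notin\pi(W)\sd\pi(Y)$. It follows that $A'\ne A$ and $A'\in\pi(X)\sd\pi(Y)$, as (SE) requires.
\end{proof}

A \emph{projection} of $(E,\cF)$ is a delta-matroid $(E-S,\{F-S:F\in\cF\})$. We call the projections of even delta-matroids \emph{projected even}. Let $D^+$ be the set system obtained from $D$ by adding a new element $p$ to the ground set and to each feasible set of odd size. The following lemma is close to known characterizations by simultaneous exchange (see~\cite{Murota}).

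\begin{lemma}\label{lem:proj}
The following are equivalent for a delta-matroid $D$.
\begin{enumerate}
\item $D$ is projected even.
\item $D^+$ is a delta-matroid.
\item If $X$ and $Y$ are feasible and $|X\sd Y|$ is odd, then $X\sd y$ is feasible for some $y\in X\sd Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (2) implies (1), and (2) holds if $D$ is even. If $D$ comes from an even delta-matroid by projecting away a nonempty set $S$, take the parity image whose parts are $S$ and the remaining singletons. This is $D^+$ or $D^+*p$, so (1) implies (2).

Statement (3) is (SE) for $D^+$ at the element $p$, so (2) implies (3). Assume (3), let $X$ and $Y$ be feasible in $D$, and take $y\in X\sd Y$. By (SE) for $D$, we need only treat the case in which $X\sd y$ is feasible. If $|X\sd Y|$ is odd, then take $z=p$. Otherwise, get $z$ by applying (3) to $X\sd y$ and $Y$.
\end{proof}

\subsection{Higgs lift delta-matroids}
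Let a matroid $M$ be a quotient of a matroid $L$. For $r(M)\le j\le r(L)$, the $j$-element sets that span $M$ and are independent in $L$ are the bases of a matroid, a \emph{Higgs lift} of $M$ toward $L$. If a nonempty set $J$ of these ranks omits no two consecutive ones, then the bases with sizes in $J$ form a \emph{Higgs lift delta-matroid}~\cite[Proposition~3.1]{BCN}. We call the Higgs lifts with ranks in $J$ its \emph{layers}. If $J$ omits nothing, then the delta-matroid is projected even, since augmentation in $L$ or in $M^*$ gives condition (3) of Lemma~\ref{lem:proj}.

\section{The min-max formula}\label{sec:formula}

It is convenient to allow sets of any size in place of pairs. A \emph{network} $N=(D_1,\dots,D_m;\cB)$ consists of delta-matroids $D_i$ on disjoint sets $E_i$, the \emph{summands}, and a partition $\cB$ of $E=E_1\cup\dots\cup E_m$ into \emph{blocks}. A set $X\subseteq E$ is \emph{feasible} if each $X\cap E_i$ is feasible in $D_i$. These sets form the direct sum of the $D_i$, which is a delta-matroid. The \emph{odd blocks} of $X$ are those that meet $X$ oddly, and the \emph{deficiency} of $N$ is
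\[\df(N)=\min\{\odd_\cB(X)\,:\,X\text{ is feasible}\}.\]
A \emph{barrier} is a pair $(\cK,T)$, where $T\subseteq E$ and $\cK$ is a family of disjoint sets, each a union of blocks. Its \emph{value} is the number~\eqref{eq:value}.

\begin{thm}\label{thm:main}
If every summand of a network $N$ is even or, more generally, projected even, then $\df(N)$ is the largest value of a barrier.
\end{thm}

One inequality holds for all networks. Since $\odd_\cK(X\sd Y)\le\odd_\cK(X)+\odd_\cK(Y)$, each feasible set $X$ satisfies
\[\odd_\cK(T)\le\odd_\cK(X)+\sum_i\odd_\cK\bigl((X\sd T)\cap E_i\bigr)
\le\odd_\cB(X)+\sum_i\rho_\cK\bigl(D_i*(T\cap E_i)\bigr).\]
Thus no barrier has value above $\df(N)$. We prove the other inequality in Section~\ref{sec:proof}.

When the summands are given by lists, the value of a barrier is found by reading each list once. Hence Theorem~\ref{thm:main}, with the edges as blocks, is the formula sought in~\cite{KKR}. For $m=1$ it merely restates the problem, as the oracle lower bound would lead one to expect. For $m=2$, pairing two copies of one ground set gives an intersection theorem.

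\begin{cor}\label{cor:inter}
If $D_1$ and $D_2$ are projected even delta-matroids on $E$, then
\begin{equation}\label{eq:inter}
\min|F_1\sd F_2|=\max\bigl(\odd_\cK(T_1\sd T_2)-\rho_\cK(D_1*T_1)-\rho_\cK(D_2*T_2)\bigr),
\end{equation}
where $F_i$ ranges over the feasible sets of $D_i$, the sets $T_1$ and $T_2$ over the subsets of $E$, and $\cK$ over the families of disjoint subsets of $E$.
\end{cor}

For two matroids of rank $r$, let $\cK$ consist of all singletons, and set $T_1=E-A$ and $T_2=A$. The value is then $2\bigl(r-r_1(A)-r_2(E-A)\bigr)$, the bound in the matroid intersection theorem.

We next recover the classical formula. Let $o(G)$ be the number of components of a graph $G$ that have an odd number of vertices.

\begin{cor}[Tutte, Berge]
A maximum matching of $G$ misses exactly $\max_U\bigl(o(G-U)-|U|\bigr)$ vertices, where $U$ ranges over the sets of vertices.
\end{cor}

\begin{proof}
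We prove the nontrivial inequality, and we may assume that $G$ has no isolated vertices. Let the feasible sets at a vertex $v$ be the singletons of its set $E_v$ of half-edges, and let the blocks be the edges. The deficiency is the number of vertices that a maximum matching misses. Take a barrier $(\cK,T)$ of that value. Members of $\cK$ that meet $T$ evenly can be discarded, so assume that there are none.

Call $K\in\cK$ and $v$ \emph{linked} if $|T\cap K\cap E_v|$ is odd. Each $K$ has an odd number of links. If $v$ has $t_v$ links, then its term in the sum in~\eqref{eq:value} is $t_v+1$ when some edge at $v$ lies in a member of $\cK$ not linked to $v$. It is $t_v-1$ when all edges at $v$ lie in members linked to $v$, and it is $t_v$ otherwise. Let $U$ and $W$ be the sets of vertices of the first and second kinds. The value is $|\cK|+|W|-\sum_vt_v-|U|$.

View the links as the edges of a graph on $\cK\cup W$, with the links to vertices outside $W$ left dangling. A component contributes at most $1$ to $|\cK|+|W|-\sum_vt_v$, with equality only for a tree with no dangling links. If such a tree has $a$ nodes in $\cK$ and $b$ in $W$, then $a+b-1\equiv a\pmod2$, so $b$ is odd. In $G$, each neighbor of these $b$ vertices is among them or in $U$. Thus each such tree contains an odd component of $G-U$, and the value is at most $o(G-U)-|U|$.
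\end{proof}

\section{The proof of the formula}\label{sec:proof}

A network with even summands is \emph{reduced} if each block meets each $E_i$ in at most one element. The numbers $\odd_\cB(X)$ and~\eqref{eq:value} depend on $X$ and $T$ only through the parities of their intersections with the sets $B\cap E_i$, for $B\in\cB$. So we may replace each $D_i$ by its parity image under the partition of $E_i$ into the nonempty sets $B\cap E_i$. By Lemma~\ref{lem:image}, this gives a reduced network with the same deficiency and the same values of barriers.

For the next two lemmas, fix a reduced network, let $D$ be the direct sum of its summands, and let $k$ be the number of odd blocks of some feasible set. A feasible set is \emph{level} if it has exactly $k$ odd blocks, and \emph{better} if it has fewer. Since $D$ is even, a better set has at most $k-2$.

Suppose that $Y$ is level, that $y$ is in an odd block of $Y$, and that $z\in C(Y,y)-y$. We say that $Y\sd\{y,z\}$ is one \emph{step} from $Y$. As the summands are even, $y$ and $z$ are in the same $E_i$, and so in different blocks. Thus $Y\sd\{y,z\}$ is better if the block of $z$ is odd in $Y$, and level otherwise.

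Two level sets \emph{conflict at} a block $B$ if $B$ is odd in both and they do not agree on $B$. In the absence of conflicts, the level sets tell us which twist to use.

\begin{lemma}\label{lem:search}
Given a level set $X$, we can construct one of the following:
\begin{enumerate}
\item a better set;
\item two level sets that conflict; or
\item a barrier of value $k$, and in this outcome there are no better sets and no conflicts.
\end{enumerate}
\end{lemma}

\begin{proof}
Grow a family $\cY$ of level sets, starting with $\{X\}$, and let $\cK$ be the set of blocks that are odd in some member of $\cY$. While some level set that is one step from a member of $\cY$ has an odd block outside $\cK$, add that set to $\cY$. When this stops, examine the members of $\cY$ and all sets one step from them. We may assume that none is better and that no two conflict.

Let $U$ be the union of the blocks in $\cK$. Let $T\subseteq U$ agree on each $B\in\cK$ with the members of $\cY$ in which $B$ is odd, so $\odd_\cK(T)=|\cK|$. For a feasible set $F$, put
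\[I(F)=(F\sd T)\cap U.\]
By Lemma~\ref{lem:contain}, $I(F)$ is independent in the matroid $M=(D*T)_{\max}$.

We claim that $I(X)$ spans $U$ in $M$. Take $Y\in\cY$ and an element $y$ of an odd block of $Y$, so $y\notin I(Y)$. For each $z\in C(Y,y)-y$, the block of $z$ is odd in $Y\sd\{y,z\}$. Hence this block is in $\cK$, and $Y\sd\{y,z\}$ agrees with $T$ on it, so $z\in I(Y)$. Thus $C(Y,y)\subseteq I(Y)\cup y$. By Lemma~\ref{lem:circuit}(1), no feasible set of $D*T$ contains $I(Y)\cup y$, so $I(Y)$ spans $y$. In particular, $I(Y)$ spans $I(Y')$ whenever $Y'$ is one step from $Y$. By induction, $I(X)$ spans $I(Y)$, and hence each odd block of $Y$, for every $Y\in\cY$. This proves the claim.

The set $I(X)$ avoids the odd blocks of $X$. It has exactly one element in each other block $B\in\cK$, since the members of $\cY$ agree with $X$ on $B$ until a step changes one element of $B$ and makes $B$ odd. By the claim,
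\begin{equation}\label{eq:rank}
|I(F)|\le|I(X)|=|\cK|-k
\end{equation}
for all feasible $F$. The network is reduced, so $|I(F)|=\sum_i\odd_\cK((F\sd T)\cap E_i)$. The terms of this sum can be maximized separately, so $(\cK,T)$ has value $k$.

Finally, $I(F)$ meets each block in $\cK$ that is not odd in $F$. By~\eqref{eq:rank}, at least $k$ blocks in $\cK$ are odd in $F$, and if exactly $k$ are, then $I(F)$ avoids them. So no set is better, and each level set agrees with $T$ on all of its odd blocks.
\end{proof}

A conflicting pair $(Y,Y')$ is \emph{minimal} if no feasible set $Y''$ with $Y''\sd Y'\subsetneq Y\sd Y'$ is better or conflicts with $Y'$. Such a pair identifies two blocks that can safely be merged.

\begin{lemma}\label{lem:merge}
Let $(Y,Y')$ be a minimal pair that conflicts at $B$. Then $Y\sd Y'$ meets a block $B'\ne B$, and $B'$ is not odd in $Y$. From any level set $Z$ in which $B$ and $B'$ are both odd, we can construct a better set.
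\end{lemma}

\begin{proof}
Let $Q=Y\sd Y'$. We first establish two facts.
\begin{enumerate}
\item[(a)] The only odd block of $Y$ that meets $Q$ is $B$, and $Q$ meets every block evenly.
\item[(b)] If $R$ is a nonempty subset of $Q-B$ that meets every block evenly, then $Y\sd R$ is not feasible.
\end{enumerate}
If some $y\in Q$ were in another odd block of $Y$, then (SE) applied to $(Y,Y',y)$ would give a set closer to $Y'$ that is either better or still in conflict with $Y'$ at $B$. Minimality excludes this. So all $k$ odd blocks of $Y$ are odd in $Y'$, and (a) follows. For (b), a feasible set $Y\sd R$ would conflict with $Y'$ at $B$, again contrary to minimality.

The nonempty set $Q$ meets each $E_i$ evenly and the network is reduced, so $Q$ meets a block $B'\ne B$. By (a), $B'$ is not odd in $Y$.

Let $\overline Q$ be the union of the blocks that meet $Q$. Call a level set $W$ \emph{faithful} if it agrees with $Y$ on $\overline Q$ and, for each $R\subseteq Q$, the set $W\sd R$ is feasible exactly when $Y\sd R$ is. The set $Y$ is faithful. It suffices to construct, from a faithful set $W$, either a better set or a faithful set that is closer to $Z$.

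Since $B'$ is odd in $Z$ but not in $W$, some block $A$ is odd in $W$ but not in $Z$. Now $A\ne B$, so $A\cap\overline Q=\emptyset$ by (a). Take $y\in A\cap(W\sd Z)$ and let $C=C(W,y)$. If $C\cap\overline Q=\emptyset$, then apply (SE) to $(W,Z,y)$. The resulting set is closer to $Z$, and it is better or, by Lemma~\ref{lem:circuit}(2), faithful.

Now assume that $C$ meets $\overline Q$. Choose $z\in C\cap\overline Q$, with $z\in Q$ if possible, and let $W_1=W\sd\{y,z\}$. We may assume that $W_1$ is level, so $z\notin B$. Put
\[W_2=\begin{cases}W\sd Q&\text{if }z\in Q,\\ W_1\sd Q&\text{otherwise.}\end{cases}\]
The set $W\sd Q$ is feasible since $W$ is faithful. In the second case $C\cap Q=\emptyset$, so $W_2$ is feasible by Lemma~\ref{lem:circuit}(2). By (a), $W_2$ has the same odd blocks as $W$ in the first case, and as $W_1$ in the second.

Start from $W_1$. While the current set differs from $W_2$ at an element of one of its own odd blocks other than $B$, apply (SE) at that element to step toward $W_2$. Suppose that no step gives a better set. Then no step changes an element of $B$, and we end at a level set $W_3$ that agrees with $W_2$ on each odd block of $W_3$ other than $B$. Since $B$ is odd in both, $W_2$ and $W_3$ have the same odd blocks.

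If $z\in Q$, then $A$ is one of these blocks, so $W_3=W\sd R$ where $z\in R\subseteq Q-B$. If $z\notin Q$, then the block of $z$ is one of them, and it meets $Q$. So $W_3=W_1\sd R$ where $\emptyset\ne R\subseteq Q-B$, and $W\sd R$ is feasible by Lemma~\ref{lem:circuit}(2). In both cases, $R$ meets every block evenly and, as $W$ is faithful, $Y\sd R$ is feasible. This contradicts (b), so some step gives a better set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that the summands are even. We show, by induction on the number of blocks, that from a feasible set with $k$ odd blocks we can construct a feasible set with fewer, or a barrier of value $k$. The case $k=\df(N)$ then gives the result.

We may assume that $N$ is reduced. By Lemma~\ref{lem:search}, we may assume that we have a conflicting pair $(Y,Y')$. We first make it minimal. For each $q\in Y\sd Y'$, keep in each summand only the feasible sets that agree with $Y'$ outside $(Y\sd Y')-q$. This gives another reduced network, to which we apply Lemma~\ref{lem:search} with the level set $Y'$. If we get a better set, then we are done. If we get a conflicting pair, then its symmetric difference is smaller, and we begin again with that pair. If we get the third outcome for every $q$, then $(Y,Y')$ is minimal.

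Take $B$ and $B'$ as in Lemma~\ref{lem:merge}, and form $N'$ by replacing them with the single block $B\cup B'$. In $N'$, the set $Y$ still has $k$ odd blocks, so the induction hypothesis applies to it. A barrier of $N'$ is a barrier of $N$ with the same value. Suppose instead that we get a feasible set $Z$ with fewer than $k$, and so at most $k-2$, odd blocks in $N'$. In $N$, either $Z$ is better, or $Z$ is level and both $B$ and $B'$ are odd in it. In the second case, Lemma~\ref{lem:merge} gives a better set. This completes the induction.

Now let the summands be projected even. Replace each $D_i$ by the even delta-matroid $D_i^+$, with new element $p_i$. For $\varepsilon\in\{0,1\}$, add a summand on one element $p_0$ whose only feasible set has size $\varepsilon$, and add the block $B_0=\{p_0,p_1,\dots,p_m\}$. Call the result $N_\varepsilon$. Then $\df(N_\varepsilon)$ is $\df(N)$ or $\df(N)+1$, and it is congruent to $\varepsilon$ modulo $2$. So one of $N_0$ and $N_1$ has a barrier $(\cK,T)$ of value $\df(N)+1$. Discard the member of $\cK$ that contains $B_0$, if there is one, and replace $T$ by $T-B_0$. This lowers $\odd_\cK(T)$ by at most one and raises no term of the sum in~\eqref{eq:value}. We obtain a barrier of $N$ with value at least $\df(N)$.
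\end{proof}

\section{Algorithms for direct sums}\label{sec:alg}

A \emph{parity oracle} for a delta-matroid is given disjoint subsets $A_1,\dots,A_t$ of the ground set and a parity for each. It reports whether some feasible set meets each $A_j$ with the given parity. Such a set can then be found by splitting off one element at a time as a singleton and fixing its value.

\begin{thm}\label{thm:alg}
Suppose that each summand of a network $N$ is projected even and is given by a parity oracle. We can find a feasible set with $\df(N)$ odd blocks and a barrier of value $\df(N)$ in deterministic time polynomial in $|E|$.
\end{thm}

\begin{proof}
Assume first that the summands are even. The constructions in Section~\ref{sec:proof} only test the feasibility of sets in parity images of the $D_i$, since a parity image of a parity image is again a parity image. Each test takes at most one oracle call per summand.

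Let $n=|E|$. In Lemma~\ref{lem:search}, each set added to $\cY$ enlarges $\cK$, so at most $n$ sets are added. Finding a minimal pair uses that lemma at most $n^2$ times. Each step in Lemma~\ref{lem:merge} moves closer to $Z$ or to $W_2$. The induction makes one recursive call, on a network with fewer blocks. Thus, in polynomial time, we improve a given feasible set or find a barrier that proves it optimal. At most $n$ improvements are needed.

In general, apply this to $N_0$ and $N_1$. The one with the smaller deficiency gives the feasible set, and the other gives the barrier. To test feasibility in a parity image of $D_i^+$, check that the total parity is even and query $D_i$ on the parts that avoid $p_i$.
\end{proof}

A delta-matroid is \emph{linear} over a field if it is a twist of the family of index sets of the nonsingular principal submatrices of a skew-symmetric matrix with zero diagonal. Geelen, Iwata, and Murota~\cite{GIM} solve the parity problem for such a delta-matroid in polynomial time, given the matrix and the twist. In particular, they can decide whether two linear delta-matroids over the same field share a feasible set. We count field operations as single steps.

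\begin{cor}\label{cor:fields}
The parity problem can be solved in polynomial time for direct sums in which each summand is a projected even delta-matroid given by a list, or a projection of a linear delta-matroid given by a matrix and a twist. The matrices may be over different fields.
\end{cor}

\begin{proof}
A list gives a parity oracle, and an oracle for a delta-matroid is one for its projections. So consider a linear summand. By trying both parities on the leftover elements, we may assume that $A_1,\dots,A_t$ cover its ground set. The skew-symmetric matrix with all entries above the diagonal equal to $1$ has all of its even principal Pfaffians equal to $1$. Thus, over any field, it represents the family of all even sets. Taking a direct sum and a twist, we see that the sets with the given parities form a linear delta-matroid over the field of the summand. The algorithm of~\cite{GIM} now answers the query.
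\end{proof}

The \emph{matching problem} for a matroid on a set $V$ asks, for a graph on $V$, for a largest matching that covers an independent set. Lov\'asz's algorithm~\cite{Lovasz} solves it for represented matroids. A direct sum or union of matroids that are representable over different fields need not be representable over any field, as the direct sum of the Fano and non-Fano matroids shows.

\begin{cor}\label{cor:union}
The matching problem for the union of matroids $M_1,\dots,M_m$, and in particular for a direct sum, reduces in polynomial time to matching problems for the individual $M_i$ with coloops added. Hence it can be solved in polynomial time if each $M_i$ is represented over a field of its own.
\end{cor}

\begin{proof}
To answer a parity query for $M_i$, we may assume that the sets $A_j$ cover its ground set. Add a new coloop to each $A_j$ that is to be met oddly, put a complete graph on each resulting set, and ask whether a matching covers a basis.

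Let $G$ be a graph on the common ground set $V$, and let $\nu$ be the optimum for the union. Form a network with a copy of each $M_i$ on the elements $x_i$, for $x\in V$. For each $x\in V$, add a summand with elements $x'_1,\dots,x'_m$ and an element $x_e$ for each edge $e$ at $x$. Its feasible sets are $\emptyset$ and the sets $\{x'_i,x_e\}$; they form an even delta-matroid. The blocks are the pairs $\{x_i,x'_i\}$ and, for each edge $e=xy$, the pair $\{x_e,y_e\}$.

Given an optimal matching, split the vertices that it covers into independent sets of the $M_i$ and extend these to bases. This gives a feasible set with $\sum_ir(M_i)-2\nu$ odd blocks. Conversely, take a feasible set $X$, and join two of its elements if they form a block or a set $\{x'_i,x_e\}$. The components are paths. Those that contain two basis elements have the form $x_i,x'_i,x_e,y_e,y'_j,y_j$. If there are $\mu$ of them, then they give a matching of size $\mu$ that covers an independent set of the union. Every other basis element starts its own path, which ends in an odd block. Thus $X$ has at least $\sum_ir(M_i)-2\mu$ odd blocks, so $\mu=\nu$ when $X$ is optimal. Now apply Theorem~\ref{thm:alg}.
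\end{proof}

Higgs lift delta-matroids need not be projected even, but the algorithm extends to them. We use a local search of the kind used for general factors and their relatives in~\cite{Cornuejols,FF,KKR,Sebo}.

\begin{cor}\label{cor:higgs}
An optimal feasible set can still be found in polynomial time if, besides the summands in Theorem~\ref{thm:alg}, we allow Higgs lift delta-matroids whose layers are given by parity oracles.
\end{cor}

\begin{proof}
Split the set of sizes of each new summand into maximal \emph{runs} $j,j+2,\dots,j'$. The feasible sets with sizes in one run form an even Higgs lift delta-matroid, which has a parity oracle. Given a feasible set $X$, restrict each new summand to the run that $X$ uses. Apply Theorem~\ref{thm:alg} to this network, and to each network obtained from it by changing one run.

We claim that this improves $X$ if some feasible set $Z$ has fewer odd blocks. Among the feasible sets that use the same runs as $X$ and have as many odd blocks, take $W$ closest to $Z$. Choose $y\in W\sd Z$ in a block that is odd in $W$ but not in $Z$, and apply (SE) in the summand of $y$ to get $W\sd\{y,z\}$. If $z=y$, then this set has fewer odd blocks, and at most one run has changed. If $z\ne y$, then it uses the same runs and has no more odd blocks than $W$, so it has fewer by the choice of $W$.
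\end{proof}

\section{Delta-matroids that are not projected even}\label{sec:limits}

The hypothesis of Theorem~\ref{thm:main} cannot be weakened, even for two summands.

\begin{thm}\label{thm:converse}
A delta-matroid $D_1$ on $E$ is projected even if and only if equation~\eqref{eq:inter} holds for every even delta-matroid $D_2$ on $E$.
\end{thm}

\begin{proof}
One direction is Corollary~\ref{cor:inter}. Suppose that $D_1$ is not projected even. By Lemma~\ref{lem:proj}, it has feasible sets $X$ and $Y$, with $|X\sd Y|$ odd, for which no set $X\sd y$ with $y\in X\sd Y$ is feasible. Let these sets $X\sd y$ be the feasible sets of $D_2$, which is a twist of a rank-one matroid. The left side of~\eqref{eq:inter} is $1$.

Suppose that $(\cK,T_1,T_2)$ gives the value $1$ on the right. For each $y\in X\sd Y$,
\begin{align*}
\odd_\cK(T_1\sd T_2)&\le\odd_\cK(X\sd T_1)+\odd_\cK(X\sd y\sd T_2)+\odd_\cK(y)\\
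&\le\rho_\cK(D_1*T_1)+\rho_\cK(D_2*T_2)+1,
\end{align*}
and equality holds throughout. Hence $\odd_\cK(X\sd T_1)=\rho_\cK(D_1*T_1)$, and $y$ lies in a member of $\cK$ that meets $X\sd T_1$ evenly. Such members therefore cover $X\sd Y$, and at least one of them meets $X\sd Y$ oddly. This gives $\odd_\cK(Y\sd T_1)>\rho_\cK(D_1*T_1)$, which is impossible.
\end{proof}

For instance, the formula fails for the Higgs lift delta-matroid on three elements whose feasible sets have sizes $0$, $2$, and $3$, paired with $U_{1,3}$.

One might hope that a different formula covers all delta-matroids. With $n=|E|$, the maximum in~\eqref{eq:inter} runs over $2^{O(n\log n)}$ certificates, each of which the two delta-matroids evaluate separately. We end by showing that no comparable formula exists in general. The proof is a fooling-set argument, applied to standard families from~\cite{FMN,GS}.

\begin{thm}\label{thm:lower}
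Let $E=\{1,\dots,n\}$ with $n\ge2$, and let $r=\lfloor n/2\rfloor$. Suppose that $\Sigma$ is a finite set and that $g_1$ and $g_2$ are real-valued functions with
\[\min|F_1\sd F_2|=\max_{s\in\Sigma}\bigl(g_1(s,D_1)+g_2(s,D_2)\bigr)\]
for every delta-matroid $D_1$ and matroid $D_2$ on $E$, where $F_i$ ranges over the feasible sets of $D_i$. Then $\log_2|\Sigma|\ge\frac1n\binom nr$.
\end{thm}

\begin{proof}
Sort the $r$-element subsets of $E$ by their sums modulo $n$, and let $\mathcal C$ be a largest class. Then $|\mathcal C|\ge\frac1n\binom nr$, and no two members of $\mathcal C$ differ by a single exchange. For $\cA\subseteq\mathcal C$, the $r$-element sets outside $\cA$ are therefore the bases of a sparse paving matroid $M_\cA$. Let the feasible sets of $D_\cA$ be the members of $\cA$ and all sets whose size differs in parity from $r$. Changing one element of an infeasible set always gives a feasible set, so (SE) holds for $D_\cA$.

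The minimum for the pair $(D_\cA,M_{\cA'})$ is $1$ if $\cA\subseteq\cA'$, and $0$ otherwise. For each $\cA$, choose $s(\cA)\in\Sigma$ that attains the maximum for $(D_\cA,M_\cA)$. If $s(\cA)=s(\cA')$, then the values of this certificate for $(D_\cA,M_{\cA'})$ and $(D_{\cA'},M_\cA)$ sum to $2$. Both minima are then $1$, so $\cA=\cA'$. Thus $|\Sigma|\ge2^{|\mathcal C|}$.
\end{proof}

\end{document}
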